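\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Aone}{\mathcal A^{(1)}}
\newcommand{\Mr}{\mathcal M_r}
\newcommand{\Dr}{\mathcal D_r}
\newcommand{\Cr}{\mathcal C_r}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Optimal condition numbers: a short proof]{A Short Proof of the Optimal Condition Number Bounds for Low-Rank Positive Semidefinite Matrix Sensing}
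\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Xu found universal lower bounds for the nuclear-norm and operator-norm condition numbers of positive semidefinite matrix sensing at rank $r$. They showed that, with one exception, $O(\delta^{-2}nr)$ rank-one Gaussian measurements meet these bounds within a factor $(1+\delta)/(1-\delta)$. We give a short proof of this result over both $\R$ and $\C$, with the same sharp constants, sampling rate and probability estimate. The main observation is that if $F$ is the largest relative sampling error, then $\sqrt{1+F}$ is a Lipschitz function of the Gaussian sample. The sharp constants come from the independence of the length and direction of a Gaussian vector. The same lemmas settle the exceptional case and yield the recovery guarantee for the $\ell_1$ PhaseLift estimator.
\end{abstract}

\maketitle

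\section{Introduction}

\subsection{Problem setup}
In positive semidefinite matrix sensing, an unknown low-rank matrix $X\succeq0$ is observed through its inner products with known matrices $A_i\succeq0$. Let $\HH\in\{\R,\C\}$, and let $\Mr$ consist of the positive semidefinite matrices in $\HH^{n\times n}$ of rank at most $r$. A family $\A=\{A_i\}_{i=1}^m$ of positive semidefinite $n\times n$ matrices gives the map
\[
\Phi_\A(X):=\bigl(\Tr(A_1X),\dots,\Tr(A_mX)\bigr).
\]
When $X$ and all $A_i$ have rank one, inverting $\Phi_\A$ is phase retrieval from intensities.

Write $\norm{\cdot}_*$ for the nuclear norm, $\norm{\cdot}_2$ for the operator norm, and $\Dr:=\{X-Y:X,Y\in\Mr\}$. For $\diamond\in\{*,2\}$, the Lipschitz constants and the condition number of $\Phi_\A$ on $\Mr$ are
\[
L_\A^{\HH,\diamond}(r):=\inf_{0\ne H\in\Dr}\frac{\norm{\Phi_\A(H)}_1}{\norm H_\diamond},\qquad
U_\A^{\HH,\diamond}(r):=\sup_{0\ne H\in\Dr}\frac{\norm{\Phi_\A(H)}_1}{\norm H_\diamond},\qquad
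\beta_\A^{\HH,\diamond}(r):=\frac{U_\A^{\HH,\diamond}(r)}{L_\A^{\HH,\diamond}(r)}.
\]
The last ratio is read as $+\infty$ when its denominator vanishes.

\medskip
\noindent\textbf{Question:} {\itshape How small can $\beta_\A^{\HH,*}(r)$ and $\beta_\A^{\HH,2}(r)$ be, and which families come close to the optimum?}
\medskip

Sun and Xu \cite{SX} answered this question. Our purpose is to reach their answer by a shorter and more elementary argument.

\subsection{Related work}
For phase retrieval, asymptotically sharp lower bounds on condition numbers are due to Xia, Xu, and Xu \cite{XXX} for magnitudes and to Peng, Han, and Huang \cite{PHH} for intensities. The latter paper covers $\beta_\A^{\HH,*}(1)$, using $O(\delta^{-2}\log(1/\delta)\,n)$ Gaussian measurements for accuracy $\delta$.

For general $r$, the only proof we know is that of \cite{SX}. It passes through seventeen lemmas, eight of them quoted. The lower bounds combine estimates in terms of the spectrum of $\sum_iA_i$ with two averages over principal blocks. The Gaussian expectation is bounded by majorization and a case analysis. The sampling error is controlled in every $L_p$ by means of a small-ball estimate, a deviation inequality for the $r$ largest singular values of a centered Wishart matrix, and conversions between moments and tails. We keep from \cite{SX} the test matrices, the comparison of the Gaussian map with its expectation, and the use of symmetrization and contraction, which we need only for the mean.

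Several other ingredients have earlier sources. Matthews, Wehner, and Winter \cite[Proposition~8 and Theorem~9]{MWW} averaged over the full unitary group to show that the uniform quantum measurement is optimal, and Lemma~\ref{lem:average} adapts their argument. Over $\C$, the norm $N$ below is the norm of that measurement, and it is known to dominate a multiple of the Frobenius norm; see \cite{AL} and the references there. The reduction to $\E\norm{\sum_i\eps_i\bm a_i\bm a_i^*}_2$ is familiar from \cite{Tropp,KRT}. Koltchinskii and Lounici \cite{KL} applied Gaussian concentration to the error of a sample covariance, using a cutoff to make it Lipschitz. We take a square root instead, by analogy with the classical fact that the square root of the norm of a sample covariance is Lipschitz.

\subsection{Notation}
Set $d=1$ for $\HH=\R$ and $d=2$ for $\HH=\C$. Over $\R$, ``Hermitian'' and ``unitary'' mean symmetric and orthogonal. The Euclidean and Frobenius norms are $\norm\cdot$ and $\norm\cdot_F$. Let $\Cr$ be the cone of Hermitian $n\times n$ matrices with at most $r$ positive eigenvalues. If $X\in\Mr$ and $Y\succeq0$, then $X-Y\in\Cr$, because its quadratic form is nonpositive on $\ker X$. With the spectral theorem, this gives $\Dr=\Cr\cap(-\Cr)$.

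A vector $\bm g\in\HH^k$ is standard Gaussian if its $dk$ real coordinates are independent $\mathcal N(0,1/d)$ variables. Its direction is uniform on the sphere and independent of its length. For a standard Gaussian $\bm g\in\HH^n$ and a Hermitian $H$ with eigenvalues $\lambda_j$, put
\[
\xi_j:=\abs{g_j}^2,\qquad N(H):=\E\abs{\bm g^*H\bm g}=\E\Bigl|\sum_j\lambda_j\xi_j\Bigr|.
\]
Since $\E\xi_j=1$,
\begin{equation}\label{eq:trivial}
\abs{\Tr H}\le N(H)\le\norm H_*.
\end{equation}

Besides the elementary formulas for the chi and Beta distributions, we quote two textbook facts.
\begin{itemize}
\item[(F1)] If $f:\R^k\to\R$ is $\ell$-Lipschitz and $\bm g\sim\mathcal N(0,I_k)$, then $\Pbb\{f(\bm g)\ge\E f(\bm g)+t\}\le e^{-t^2/(2\ell^2)}$ for $t>0$ \cite[Theorem~5.6]{BLM}. By rescaling, the same bound holds for standard Gaussian vectors in $\C^k$.
\item[(F2)] The unit sphere of $\R^k$ has a $1/4$-net with at most $9^k$ points \cite[Corollary~4.2.13]{V}.
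\end{itemize}

\subsection{Our contribution}

\subsubsection{Universal Lower Bounds and Their Sharpness}
We recall the constants of \cite{SX}, written for both fields at once.

\begin{definition}\label{def:constants}
For $r\ge1$ and $u\sim\operatorname{Beta}(d/2,dr/2)$, let
\[
\eta^\HH(r,t):=\E\abs{u-t(1-u)},\qquad \eta_0^\HH(r):=\min_{0\le t\le1}\eta^\HH(r,t),
\]
\[
\beta_0^{\HH,*}(r):=\frac{dr\sqrt\pi\,\Gamma(dr/2)}{2\,\Gamma((dr+1)/2)},\qquad
\beta_0^{\HH,2}(r):=\frac r{(r+1)\eta_0^\HH(r)}.
\]
Let $U_r^\HH:=4/\pi$ if $(\HH,r)=(\R,1)$, and $U_r^\HH:=r$ otherwise.
\end{definition}

The next two theorems form the main result of \cite{SX}. We reprove them in Sections~\ref{sec:lower} and~\ref{sec:gaussian}.

\begin{theorem}[{\cite[Theorem~1.1]{SX}}]\label{thm:lower}
If $1\le r\le n/2$, every finite family $\A$ of positive semidefinite matrices in $\HH^{n\times n}$ satisfies
\[
\beta_\A^{\HH,*}(r)\ge\beta_0^{\HH,*}(r)\qquad\text{and}\qquad\beta_\A^{\HH,2}(r)\ge\beta_0^{\HH,2}(r).
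\]
\end{theorem}

From now on, $\Aone:=\{\bm a_i\bm a_i^*\}_{i=1}^m$ with independent standard Gaussian vectors $\bm a_i\in\HH^n$.

\begin{theorem}[{\cite[Theorem~1.2]{SX}}]\label{thm:gaussian}
There are universal constants $c,C>0$ with the following property. If $1\le r\le n/2$, $0<\delta<1$ and $m\ge C\delta^{-2}nr$, then
\[
\beta_0^{\HH,*}(r)\le\beta_{\Aone}^{\HH,*}(r)\le\beta_0^{\HH,*}(r)\frac{1+\delta}{1-\delta},\qquad
\beta_0^{\HH,2}(r)\le\beta_{\Aone}^{\HH,2}(r)\le\frac{U_r^\HH}{(r+1)\eta_0^\HH(r)}\,\frac{1+\delta}{1-\delta}
\]
outside an event of probability at most $2e^{-c\delta^2m}$.
\end{theorem}

Our proof of the two theorems consists of four lemmas, and gives $C=10^8$ and $c=1/72$ without any attempt at optimization. The largest saving is in the tail bound. The sampling error controls the operator norm of the sample, and therefore controls its own local Lipschitz constant. One application of (F1) then replaces all the higher-moment estimates.

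The operator-norm bounds in Theorem~\ref{thm:gaussian} match as $\delta\to0$ unless $(\HH,r)=(\R,1)$. For completeness, the Appendix treats that case by the same method.

\begin{proposition}[{cf.\ \cite[Proposition~1.1]{SX}}]\label{prop:exception}
Let $\vartheta_0\in(0,\pi/2)$ solve $\cos\vartheta_0=\vartheta_0+2-\pi/2$. In each dimension $n\ge2$, the infimum of $\beta_\A^{\R,2}(1)$ over finite positive semidefinite families $\A$ equals $\sec\vartheta_0$.
\end{proposition}

\subsubsection{Recovery Guarantees for the $\ell_1$ Estimator}
Our concentration lemma holds on the whole cone $\Cr$, so it also applies to the error of the estimator
\begin{equation}\label{eq:estimator}
\widehat X\in\operatorname*{arg\,min}_{X\succeq0}\norm{\Phi_{\Aone}(X)-\bm y}_1.
\end{equation}
As in \cite{SX}, let $\mu^{\HH,\diamond}(r)$ be the infimum of $N(H)/\norm H_\diamond$ over all $n\ge r$ and all nonzero $H\in\Cr$. These constants are studied in \cite[Lemma~1.1]{SX}, which we neither use nor reprove.

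\begin{theorem}[{\cite[Theorem~1.3]{SX}}]\label{thm:recovery}
There are universal constants $c,C>0$ with the following property. Fix $\bm w,\bm e\in\R^m$, where $\bm e$ has $sm$ nonzero entries and $0\le s<1/2$. Let $0<\delta<1$ and $m\ge C\delta^{-2}(1-2s)^{-2}nr$. Outside an event of probability at most $4e^{-c\delta^2(1-2s)^2m}$, for every $X_0\in\Mr$, every solution of \eqref{eq:estimator} with $\bm y=\Phi_{\Aone}(X_0)+\bm w+\bm e$ obeys
\[
\norm{X_0-\widehat X}_\diamond\le\frac{2}{(1-\delta)(1-2s)\mu^{\HH,\diamond}(r)}\cdot\frac{\norm{\bm w}_1}m,\qquad\diamond\in\{*,2\}.
\]
\end{theorem}

The deduction is in Section~\ref{sec:recovery}.

\section{Proof of Theorem~\ref{thm:lower}: Lower Bounds by a Single Average}\label{sec:lower}

One average over the unitary group bounds all four Lipschitz constants in terms of the same number $\tau$. We state this as a lemma, together with the two values of $N$ that we need, and prove both lemmas after the theorem.

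\begin{lemma}\label{lem:average}
Let $\tau:=\frac1n\sum_i\Tr A_i$. For $H\in\Dr$, $P\in\Mr$ and $\diamond\in\{*,2\}$,
\[
L_\A^{\HH,\diamond}(r)\norm H_\diamond\le\tau N(H)\qquad\text{and}\qquad U_\A^{\HH,\diamond}(r)\norm P_\diamond\ge\tau\Tr P.
\]
\end{lemma}

\begin{lemma}\label{lem:values}
Let $2r\le n$ and $0\le t\le1$. The $n\times n$ matrices $J:=\diag(I_r,-I_r,0)$ and $J_t:=\diag(1,-tI_r,0)$ satisfy
\[
N(J)=\frac{2r}{\beta_0^{\HH,*}(r)}\qquad\text{and}\qquad N(J_t)=(r+1)\eta^\HH(r,t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\tau>0$, since otherwise $\Phi_\A=0$. Taking $P=\diag(I_r,0)$ and $H=J$ or $H=J_t$ in Lemma~\ref{lem:average}, and using Lemma~\ref{lem:values}, we get
\[
U_\A^{\HH,*}(r)\ge\tau,\qquad L_\A^{\HH,*}(r)\le\frac\tau{\beta_0^{\HH,*}(r)},\qquad
U_\A^{\HH,2}(r)\ge r\tau,\qquad L_\A^{\HH,2}(r)\le\tau(r+1)\eta_0^\HH(r).
\]
Dividing gives both inequalities.
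\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Let $Q$ be a Haar-distributed unitary $n\times n$ matrix. For fixed $\bm z$, the vector $Q^*\bm z$ has the law of $\norm{\bm z}\bm g/\norm{\bm g}$. As $\E\norm{\bm g}^2=n$, independence of length and direction gives
\begin{equation}\label{eq:haar}
\E\abs{\bm z^*QHQ^*\bm z}=\norm{\bm z}^2N(H)/n.
\end{equation}
Write each $A_i$ as a sum of matrices $\bm z\bm z^*$. The triangle inequality yields $\E\norm{\Phi_\A(QHQ^*)}_1\le\tau N(H)$, with equality if $H\succeq0$. Since $\Dr$ and $\norm\cdot_\diamond$ are invariant under conjugation by $Q$, this expectation lies between $L_\A^{\HH,\diamond}(r)\norm H_\diamond$ and $U_\A^{\HH,\diamond}(r)\norm H_\diamond$. Both claims follow, because $N(P)=\Tr P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
For Hermitian $H$ we have the polarization identity
\begin{equation}\label{eq:polar}
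\bm b^*H\bm b-\bm c^*H\bm c=\re\bigl((\bm b-\bm c)^*H(\bm b+\bm c)\bigr).
\end{equation}
If $\bm b,\bm c$ are independent standard Gaussian vectors, so are $\bm x:=(\bm b-\bm c)/\sqrt2$ and $\bm y:=(\bm b+\bm c)/\sqrt2$. Given $\bm y$, the variable $\re(\bm x^*H\bm y)$ has law $\mathcal N(0,\norm{H\bm y}^2/d)$. Therefore
\begin{equation}\label{eq:decouple}
\E\abs{\bm b^*H\bm b-\bm c^*H\bm c}=2\sqrt{\frac2{\pi d}}\,\E\norm{H\bm y}.
\end{equation}
Use this in $\HH^r$ with $H=I_r$. The left side is $N(J)$, and the mean of the chi distribution gives $\E\norm{\bm y}=\sqrt{2/d}\,\Gamma((dr+1)/2)/\Gamma(dr/2)$. This proves the first formula.

For the second, $R:=\xi_1+\dots+\xi_{r+1}$ has mean $r+1$ and is independent of $u:=\xi_1/R\sim\operatorname{Beta}(d/2,dr/2)$, while $\bm g^*J_t\bm g=R\,(u-t(1-u))$.
\end{proof}

\section{Gaussian Measurements Attain the Bounds: Proof of Theorem~\ref{thm:gaussian}}\label{sec:gaussian}

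\subsection{Proof of Theorem~\ref{thm:gaussian}}
The first lemma compares the Gaussian map with $N$, and the second compares $N$ with the two matrix norms. They are proved in the next two subsections.

\begin{lemma}\label{lem:concentration}
Let $n,r\ge1$, $0<\delta<1$ and $m\ge10^8\delta^{-2}nr$. With probability at least $1-e^{-\delta^2m/72}$,
\[
(1-\delta)N(H)\le\frac1m\sum_{i=1}^m\abs{\bm a_i^*H\bm a_i}\le(1+\delta)N(H)\qquad\text{for all }H\in\Cr.
\]
\end{lemma}

\begin{lemma}\label{lem:mean}
If $2r\le n$ and $H\in\Dr$, then
\[
\frac{\norm H_*}{\beta_0^{\HH,*}(r)}\le N(H)\le\norm H_*\qquad\text{and}\qquad
(r+1)\eta_0^\HH(r)\norm H_2\le N(H)\le U_r^\HH\norm H_2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
The lower bounds are Theorem~\ref{thm:lower}. Since $\Dr\subset\Cr$, on the event of Lemma~\ref{lem:concentration} we have
\[
\beta_{\Aone}^{\HH,\diamond}(r)\le\frac{1+\delta}{1-\delta}\cdot
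\frac{\sup\{N(H):H\in\Dr,\ \norm H_\diamond=1\}}{\inf\{N(H):H\in\Dr,\ \norm H_\diamond=1\}}.
\]
Lemma~\ref{lem:mean} now gives the upper bounds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:concentration}}
Let $T:=\{H\in\Cr:N(H)\le1\}$. For a matrix $G\in\HH^{n\times m}$ with columns $\bm a_i$, define
\[
F(G):=\sup_{H\in T}\Bigl|\frac1m\sum_{i=1}^m\abs{\bm a_i^*H\bm a_i}-N(H)\Bigr|.
\]
By homogeneity, it suffices to show that $\Pbb\{F>\delta\}\le e^{-\delta^2m/72}$.

\begin{proof}[Proof of Lemma~\ref{lem:concentration}]
\emph{Step 1: the size of $T$.}
The left side of \eqref{eq:decouple} is at most $2N(H)$. In an eigenbasis of $H$, Jensen's inequality for the norm of the vector $(\lambda_j\abs{y_j})_j$ gives $\E\norm{H\bm y}\ge\norm H_F\E\abs{y_1}$. The number $\sqrt{2/(\pi d)}\,\E\abs{y_1}$ equals $2/\pi$ over $\R$ and $1/2$ over $\C$. Hence $\norm H_F\le2N(H)$.

For $H\in T$, the positive part $H_+$ has rank at most $r$, and $\abs{\Tr H}\le1$ by \eqref{eq:trivial}. Thus
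\begin{equation}\label{eq:size}
\norm H_F\le2,\qquad \norm H_*=2\Tr H_+-\Tr H\le2\sqrt r\,\norm H_F+1\le5\sqrt r.
\end{equation}

\emph{Step 2: the function $f:=\sqrt{1+F}$ is $(2/\sqrt m)$-Lipschitz for $\norm\cdot_F$.}
For every unit vector $\bm z$ we have $\bm z\bm z^*\in T$ and $N(\bm z\bm z^*)=1$. Hence
\[
\norm G_2^2=\max_{\norm{\bm z}=1}\sum_i\abs{\bm a_i^*\bm z}^2\le m(1+F(G))=mf(G)^2.
\]
Let $G'$ be another matrix in $\HH^{n\times m}$. Applying \eqref{eq:polar} to each pair of corresponding columns, and then the Cauchy--Schwarz inequality and \eqref{eq:size}, we obtain
\begin{align*}
\abs{f(G)^2-f(G')^2}=\abs{F(G)-F(G')}
&\le\frac1m\norm{G-G'}_F\,\sup_{H\in T}\norm{H(G+G')}_F\\
&\le\frac2m\norm{G-G'}_F\bigl(\norm G_2+\norm{G'}_2\bigr)\\
&\le\frac2{\sqrt m}\norm{G-G'}_F\bigl(f(G)+f(G')\bigr).
\end{align*}
Dividing by $f(G)+f(G')$ proves the claim.

\emph{Step 3: the mean of $F$.}
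Let $\eps_i$ be independent uniform signs, independent of $G$, and put $Z:=\sum_i\eps_i\bm a_i\bm a_i^*$. Then
\begin{equation}\label{eq:symmetrize}
m\E F\le4\E\sup_{H\in T}\sum_i\eps_i\abs{\bm a_i^*H\bm a_i}
\le4\E\sup_{H\in T}\sum_i\eps_i\,\bm a_i^*H\bm a_i\le20\sqrt r\,\E\norm Z_2.
\end{equation}
The last inequality follows from $\Tr(ZH)\le\norm Z_2\norm H_*$ and \eqref{eq:size}. The first two are the usual symmetrization and contraction \cite[Lemma~6.3 and Theorem~4.12]{LT}, whose short proofs we recall.

For the first, replace $N(H)$ by the empirical mean of an independent sample $(\bm a_i')$, which can only increase the expectation. The differences $\abs{\bm a_i^*H\bm a_i}-\abs{\bm a_i'^*H\bm a_i'}$ may be multiplied by $\eps_i$ without changing their joint law. Separating the two samples costs a factor $2$. Removing the outer absolute value costs another factor $2$, since $0\in T$.

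For the second, let $\phi,\psi$ be bounded real functions on $T$ and let $\eps$ be a uniform sign. Then
\[
2\E\sup_T(\phi+\eps\abs\psi)\le\sup_{H,H'\in T}\bigl(\phi(H)+\phi(H')+\abs{\psi(H)-\psi(H')}\bigr)=2\E\sup_T(\phi+\eps\psi).
\]
Applied conditionally, this removes the absolute values one index at a time.

It remains to bound $\E\norm Z_2$. By (F2), the unit sphere of $\HH^n$ has a $1/4$-net $\mathcal Z$ with at most $81^n$ points. Approximating an extremal eigenvector of $Z$ gives $\norm Z_2\le\max_{\bm z\in\mathcal Z}\abs{\bm z^*Z\bm z}+\frac12\norm Z_2$. Each $\bm z^*Z\bm z$ is a sum of $m$ independent copies of $\eps\xi_1$. We have $\E e^{\xi_1/4}=(1-1/(2d))^{-d/2}\le\sqrt2$, so for $0<\lambda\le1/4$ a comparison of power series gives
\[
\E\cosh(\lambda\xi_1)\le1+16\lambda^2\bigl(\E e^{\xi_1/4}-1\bigr)\le e^{7\lambda^2}.
\]
Consequently $\E e^{\lambda\norm Z_2/2}\le2\cdot81^ne^{7m\lambda^2}$. Jensen's inequality with $\lambda=\frac14\sqrt{n/m}$ yields
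\[
\E\norm Z_2\le\frac2\lambda\bigl(n\ln162+7m\lambda^2\bigr)\le45\sqrt{mn}.
\]
By \eqref{eq:symmetrize}, $\E F\le900\sqrt{nr/m}\le\delta/10$.

\emph{Step 4: the tail.}
We have $\E f\le1+\frac12\E F\le1+\delta/20$. If $F>\delta$, then $f>\sqrt{1+\delta}\ge1+2\delta/5\ge\E f+\delta/3$. By Step~2 and (F1), this has probability at most $e^{-\delta^2m/72}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mean}}
The bound $N(H)\le\norm H_*$ is part of \eqref{eq:trivial}. The other three follow by conditioning on directions.

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
By scaling, unitary conjugation and a change of sign, we may assume
\[
H=\diag(p_1,\dots,p_r,-q_1,\dots,-q_r,0,\dots,0),\qquad p_j,q_j\in[0,1],\qquad p_1=\norm H_2=1.
\]
Put $S:=\xi_1+\dots+\xi_r$ and $S':=\xi_{r+1}+\dots+\xi_{2r}$. Then
\[
\bm g^*H\bm g=vS-v'S',\qquad v:=\frac1S\sum_{j=1}^rp_j\xi_j,\qquad v':=\frac1{S'}\sum_{j=1}^rq_j\xi_{r+j}.
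\]
The pair $(v,v')\in[0,1]^2$ depends only on the directions of the two blocks of $\bm g$, so it is independent of $(S,S')$. Thus
\[
N(H)=\E h(v,v'),\qquad\text{where}\quad h(x,y):=\E\abs{xS-yS'}.
\]
The function $h$ is convex, symmetric and positively homogeneous, with $h(1,0)=r$ and $h(1,1)=N(J)$. Comparing with the midpoint of $(x,y)$ and $(y,x)$, and with the corners of the square, we find
\[
\frac{x+y}2N(J)\le h(x,y)\le\max\{r,N(J)\}\qquad\text{on }[0,1]^2.
\]
By symmetry each $\xi_j/S$ and $\xi_{r+j}/S'$, $1\le j\le r$, has mean $1/r$, so $\E(v+v')=\norm H_*/r$. Lemma~\ref{lem:values} now gives
\[
\frac{\norm H_*}{\beta_0^{\HH,*}(r)}\le N(H)\le r\max\Bigl\{1,\frac2{\beta_0^{\HH,*}(r)}\Bigr\}=U_r^\HH.
\]
For the last equality, note that $1/\beta_0^{\HH,*}(r)=\frac1\pi\int_0^\pi\sin^{dr}\theta\,\mathrm d\theta$. This equals $2/\pi$ when $dr=1$ and is at most $1/2$ when $dr\ge2$.

For the remaining bound, condition on $u:=\xi_1/(\xi_1+S')\sim\operatorname{Beta}(d/2,dr/2)$. This variable is independent of $\xi_1+S'$ and of $\xi_2,\dots,\xi_r$, and it is symmetric in $\xi_{r+1},\dots,\xi_{2r}$. Hence
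\[
\E[\xi_j\mid u]=
\begin{cases}
(r+1)u,&j=1,\\
1,&2\le j\le r,\\
(r+1)(1-u)/r,&r<j\le2r.
\end{cases}
\]
With $p:=(p_2+\dots+p_r)/(r+1)\ge0$ and $q:=(q_1+\dots+q_r)/r\le1$, we get
\[
\frac{\E[\bm g^*H\bm g\mid u]}{r+1}=u+p-q(1-u)=(1+p)\bigl(u-t(1-u)\bigr),\qquad t:=\frac{q-p}{1+p}\le1.
\]
By Jensen's inequality, $N(H)\ge(r+1)\E\abs{u-t(1-u)}$. If $t<0$, replacing $t$ by $0$ only decreases the right side. In either case $N(H)\ge(r+1)\eta_0^\HH(r)$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:gaussian} are now fully proved.

\section{Stability of the \texorpdfstring{$\ell_1$}{l1} PhaseLift Estimator}\label{sec:recovery}

As in \cite{SX}, we compare the uncorrupted measurements of the error with the corrupted ones.

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
Let $I$ be the support of $\bm e$, let $D:=X_0-\widehat X\in\Cr$, and put $b_i:=\abs{\bm a_i^*D\bm a_i}$. Since $X_0$ is feasible in \eqref{eq:estimator}, $\norm{\Phi_{\Aone}(D)+\bm w+\bm e}_1\le\norm{\bm w+\bm e}_1$. On the left, the $i$th term is at least $b_i-\abs{w_i}$ for $i\notin I$, and at least $\abs{w_i+e_i}-b_i$ for $i\in I$. Therefore
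\[
2\norm{\bm w}_1\ge\sum_{i\notin I}b_i-\sum_{i\in I}b_i=2\sum_{i\notin I}b_i-\sum_{i=1}^mb_i.
\]
Take $C=18\cdot10^8$. Apply Lemma~\ref{lem:concentration} with accuracy $\delta':=\delta(1-2s)/3$ to the whole sample, and to the $(1-s)m\ge m/2$ vectors with $i\notin I$. With probability at least $1-2e^{-\delta'^2m/144}$, uniformly in $D\in\Cr$, the right side above is at least
\[
\bigl(2(1-s)(1-\delta')-(1+\delta')\bigr)mN(D)\ge(1-2s-3\delta')mN(D)=(1-\delta)(1-2s)mN(D).
\]
The theorem follows from $N(D)\ge\mu^{\HH,\diamond}(r)\norm D_\diamond$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:exception}}
The reduction to the plane, the function $M$ and the idea of adjoining a multiple of the identity come from \cite{SX}, where the extremal families are constructed for $n=2$. Lemma~\ref{lem:concentration} provides them in every dimension.

\begin{proof}[Proof of Proposition~\ref{prop:exception}]
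Here $\HH=\R$ and $r=1$, so $N(J_0)=1$ and $N(J_1)=4/\pi$. For $0\le t\le1$, set
\[
M(t):=\Bigl(1-\frac\pi4\Bigr)(1-t)+\frac\pi4N(J_t).
\]
This function is convex and $M(0)=M(1)=1$, so $\max M=1$. In polar coordinates, $N(J_t)=\frac1\pi\int_0^\pi\abs{1-t+(1+t)\cos\varphi}\,\mathrm d\varphi$. With $\vartheta:=\arcsin\frac{1-t}{1+t}$, this gives
\[
M=\frac{\cos\vartheta+(\vartheta+2-\pi/2)\sin\vartheta}{1+\sin\vartheta},\qquad
\frac{\mathrm dM}{\mathrm d\vartheta}=\frac{(\vartheta+2-\pi/2-\cos\vartheta)\cos\vartheta}{(1+\sin\vartheta)^2}.
\]
Hence the minimum is attained at $\vartheta_0$ and equals $\cos\vartheta_0$.

For the lower bound we may take $n=2$, since restricting $H$ to a principal block cannot increase the condition number. Write $A_i=\alpha_iI_2+\bm z_i\bm z_i^*$ with $\alpha_i\ge0$, and put $\alpha:=\sum_i\alpha_i$ and $\gamma:=\frac12\sum_i\norm{\bm z_i}^2$. By \eqref{eq:haar},
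\[
\E\norm{\Phi_\A(QJ_tQ^*)}_1\le\alpha(1-t)+\gamma N(J_t),
\]
with equality at $t=0$, where $J_t\succeq0$, and at $t=1$, where $\Tr J_t=0$. So $U:=U_\A^{\R,2}(1)$ satisfies $\alpha+\gamma\le U$ and $\gamma\le\pi U/4$. Since $N(J_t)\ge1-t$ by \eqref{eq:trivial},
\[
L_\A^{\R,2}(1)\le(\alpha+\gamma)(1-t)+\gamma\bigl(N(J_t)-(1-t)\bigr)\le U\,M(t).
\]
Minimizing over $t$ gives $\beta_\A^{\R,2}(1)\ge\sec\vartheta_0$.

For sharpness, let $n\ge2$ and choose $\bm a_1,\dots,\bm a_m$ satisfying the conclusion of Lemma~\ref{lem:concentration}. Let $\A$ consist of $(1-\pi/4)I_n$ and the matrices $\frac\pi{4m}\bm a_i\bm a_i^*$. Each $H\in\mathcal D_1$ with $\norm H_2=1$ is orthogonally conjugate to some $\pm J_t$, and then $\norm{\Phi_\A(H)}_1$ lies between $(1-\delta)M(t)$ and $(1+\delta)M(t)$. Thus $\beta_\A^{\R,2}(1)\le\frac{1+\delta}{1-\delta}\sec\vartheta_0$, and $\delta$ is arbitrary.
\end{proof}

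\end{document}
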